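\documentclass[oneside,english]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\stab}{\mathit{stab}}
\newcommand{\per}{\mathit{per}}
\newcommand{\Map}{\mathit{Map}}
\newcommand{\sep}{\mathit{sep}}
\newcommand{\Prob}{\mathit{Prob}}

\title[Sofic entropy and finite stabilizers]{A short proof that positive sofic entropy implies finite stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meyerovitch's theorem that a probability preserving action of a sofic group with almost surely infinite stabilizers cannot have positive sofic entropy. The proof consists of one counting inequality, obtained by averaging the chain rule for Shannon entropy over all orderings of a finite set.
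\end{abstract}

\maketitle

\section{Introduction}

Sofic entropy, defined by Bowen \cite{BowenSofic} and extended by Kerr and Li \cite{KerrLi}, carries Kolmogorov--Sinai entropy beyond the class of amenable groups. It is the exponential growth rate of the number of models for an action over a sequence of finite approximations to the group.

These approximations are almost free, while the action may be far from free: every invariant random subgroup occurs as the stabilizer of a random point in some action \cite{AGV}. Large stabilizers force repetitions in a model, and so should make models scarce. The purpose of this note is to give a short proof of the following precise form of this principle:

\begin{theorem}[Meyerovitch \cite{Meyerovitch}]\label{thm:main}
Let $G$ be a countable sofic group, and let $G \curvearrowright (X,\mu)$ be a probability preserving action whose entropy with respect to some sofic approximation is positive. Then
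$$\mu\left(\{ y \in X ~:~ \stab(y) \mbox{ is finite}\}\right) > 0.$$
If the action is ergodic, this set has full measure.
\end{theorem}

For amenable groups the result goes back to a remark of Weiss \cite{Weiss}, and for the $f$-invariant of free group actions it is due to Seward \cite{SewardFree}. We know of two earlier proofs of the general case. Meyerovitch's proof samples two random dominating sets. The first is used to record approximate stabilizers, which are then moved to other vertices by conjugation, and the second is used to record symbols. Alpeev and Seward \cite{AlpeevSeward} deduce the theorem from their theory of Rokhlin entropy, through a bound on the outer entropy of a factor in which stabilizers grow. They also show that sofic entropy is at most $\frac{1}{k}$ times Rokhlin entropy when all stabilizers have order at least $k$.

Our argument runs as follows. Reveal the symbols of a uniformly chosen model in a random order. Suppose we are told which elements of a finite set $F \subset G$ are periods of the model on a much larger window $T$ around some vertex. If there are $k$ such periods, each symbol in the window belongs to a known set of $k$ equal symbols. It therefore carries no information unless it is the first of these to be revealed, which has probability $\frac{1}{k}$. The hint itself is worth at most $|F|$ bits, a negligible amount when shared among $|T|$ symbols.

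The set of periods is a variant of the approximate stabilizer of \cite{Meyerovitch}, and the idea of paying for it once and using it at many vertices also comes from that paper. Averaging the chain rule over orderings is a known device. It was used by Kieffer \cite{Kieffer} in ergodic theory and by Radhakrishnan \cite{Radhakrishnan} in combinatorics. Random orderings also give the upper bounds on entropy in \cite{Alpeev,AustinPodder,SewardWeak}; in \cite{SewardWeak} the sofic case is attributed to Alpeev and to Bowen. The contribution here is to combine the two ideas by conditioning on the periods at \emph{one vertex at a time}. As a result there are no dominating sets or concentration estimates, approximate stabilizers at different vertices are never compared, and we never need to know that an approximate stabilizer is close to the true one. Apart from the definition of sofic entropy, only textbook properties of Shannon entropy are used.

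The proof occupies Sections \ref{sec:count} and \ref{sec:proof}. Section \ref{sec:further} records what the same estimate gives for finite stabilizers and for random sofic approximations.

\section{Notation and definitions}

\subsection{Sofic groups}

We write $E \Subset G$ when $E$ is a finite subset of $G$, and $S_V$ for the symmetric group of a non-empty finite set $V$. A map $\xi:G \to S_V$, $g \mapsto \xi_g$, is an \textbf{$(E,\epsilon)$-approximation} if each of the sets
$$\{v : \xi_g(\xi_h(v)) \ne \xi_{gh}(v)\} \quad (g,h \in E), \qquad \{v : \xi_g(v)=v\} \quad (g \in E \setminus \{1\})$$
has fewer than $\epsilon|V|$ elements. A \textbf{sofic approximation} is a sequence $\Sigma=(\xi_n:G \to S_{V_n})_{n \ge 1}$ such that for every $E \Subset G$ and $\epsilon>0$, all but finitely many $\xi_n$ are $(E,\epsilon)$-approximations. The group is \textbf{sofic} if such a sequence exists.

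Call a vertex $v \in V$ \textbf{$E$-free} if $g \mapsto \xi_g(v)$ is injective on $E$. If $\xi_g(v)=\xi_h(v)$, then either $\xi_h(\xi_{h^{-1}g}(v)) \ne \xi_g(v)$ or $\xi_{h^{-1}g}(v)=v$. A union bound over distinct $g,h \in E$ therefore gives:
\begin{equation}\label{eq:free}
\begin{array}{c}
\mbox{in an $\big(E \cup E^{-1}E,\ \epsilon/(2|E|^2)\big)$-approximation,}\\[2pt]
\mbox{all but at most $\epsilon|V|$ vertices are $E$-free.}
\end{array}
\end{equation}

\subsection{Sofic entropy}

As in \cite{Meyerovitch}, we use Austin's formulation \cite{Austin}. Let $(\chi,d)$ be a compact metric space, let $G$ act on $\chi^G$ by $(gy)_h=y_{g^{-1}h}$, and let $\mu \in \Prob(\chi^G)$ be invariant. The \textbf{stabilizer} of $y$ is $\stab(y):=\{g \in G : gy=y\}$.

For $\xi:G \to S_V$, $x \in \chi^V$ and $v \in V$, the \textbf{pullback name} $\Pi_v^\xi(x) \in \chi^G$ is the point whose coordinate at $g^{-1}$ is $x_{\xi_g(v)}$. Equivalently,
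\begin{equation}\label{eq:name}
\big(g\,\Pi_v^\xi(x)\big)_1 = x_{\xi_g(v)} \qquad \mbox{for all } g \in G.
\end{equation}
For $\OO \subset \Prob(\chi^G)$ put
$$\Map(\OO,\xi) := \Big\{ x \in \chi^V ~:~ \frac{1}{|V|}\sum_{v \in V}\delta_{\Pi_v^\xi(x)} \in \OO \Big\}.$$
Give $\chi^V$ the metric $d^V(x,x'):=\frac{1}{|V|}\sum_{v} d(x_v,x'_v)$, and let $\sep_\delta(Y)$ be the largest size of a $\delta$-separated subset of $Y \subset \chi^V$.

\begin{defn}
The \textbf{sofic entropy} of $\mu$ with respect to $\Sigma$ is
\begin{equation}\label{eq:entropy}
h_\Sigma(\mu) := \sup_{\delta>0}\ \inf_{\OO \ni \mu}\ \limsup_{n \to \infty} \frac{1}{|V_n|}\log \sep_\delta\big(\Map(\OO,\xi_n)\big),
\end{equation}
where $\OO$ ranges over the weak-$*$ neighborhoods of $\mu$, and $\log 0 = -\infty$.
\end{defn}

This quantity is an isomorphism invariant, and agrees with the entropy of Bowen and of Kerr and Li (see \cite{Austin}). Every action on a standard probability space $X$ is isomorphic to one of the above form with $\chi=\{0,1\}^{\mathbb{N}}$: take a Borel injection $\phi:X \to \chi$ and send $y$ to $(\phi(g^{-1}y))_{g \in G}$.

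\subsection{Shannon entropy}

We write $H$ for the Shannon entropy of random variables taking finitely many values. We use the chain rule, the fact that conditioning does not increase entropy, and the fact that a variable with $m$ possible values has entropy at most $\log m$, with equality if it is uniform \cite[Chapter 2]{CoverThomas}.

\section{Counting colorings with many local periods}\label{sec:count}

This section concerns only finite objects. Fix a finite set of colors $A$, an arbitrary map $\xi:G \to S_V$, and sets $F,T \Subset G$ that both contain $1$.

\begin{defn}
The set of \textbf{local periods} of a coloring $a \in A^V$ at $v \in V$ is
$$\per_v(a) := \left\{ s \in F ~:~ a_{\xi_{ts}(v)} = a_{\xi_t(v)} \mbox{ for all } t \in T \right\}.$$
It always contains $1$.
\end{defn}

\begin{lemma}\label{lem:count}
Suppose that all but at most $\epsilon|V|$ vertices are $TF$-free, and that $\Omega \subset A^V$ is a non-empty set satisfying
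\begin{equation}\label{eq:many_periods}
\frac{1}{|V|}\sum_{v \in V}\frac{1}{|\per_v(a)|} \le \alpha \qquad \mbox{for all } a \in \Omega.
\end{equation}
Then
$$\frac{1}{|V|}\log|\Omega| \le (\alpha+\epsilon)\log|A| + \frac{|F|}{|T|}\log 2.$$
\end{lemma}

\begin{proof}
Let $\ba$ be a uniformly random element of $\Omega$, and let $Z$ be any function of $\ba$. For $u \in V$ define
$$c(u) := \frac{1}{|V|!}\sum_{\prec} H(\ba_u \mid \ba_{\prec u}), \qquad
c(u \mid Z) := \frac{1}{|V|!}\sum_{\prec} H(\ba_u \mid \ba_{\prec u},Z),$$
where $\prec$ runs over the linear orders of $V$ and $\ba_{\prec u}:=(\ba_w)_{w \prec u}$. The chain rule, applied to each order, gives
$$\sum_{u \in V} c(u) = H(\ba) = \log|\Omega|, \qquad \sum_{u \in V} c(u \mid Z) = H(\ba \mid Z) = \log|\Omega| - H(Z).$$
So the differences $c(u)-c(u \mid Z)$ add up to $H(Z)$. They are non-negative, hence
\begin{equation}\label{eq:hint}
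\sum_{u \in U} c(u) \le H(Z) + \sum_{u \in U} c(u \mid Z) \qquad \mbox{for every } U \subset V.
\end{equation}

Now fix a $TF$-free vertex $v$ and take $Z=\per_v(\ba)$. This is a random subset of $F$, so $H(Z) \le |F|\log 2$. Let $u=\xi_t(v)$ with $t \in T$, and let $R$ be a possible value of $Z$. On the event $Z=R$, the coloring $\ba$ is constant on $\{\xi_{ts}(v) : s \in R\}$, which is a set of $|R|$ vertices containing $u$. Thus $H(\ba_u \mid \ba_{\prec u}, Z=R)$ vanishes unless $u$ is the $\prec$-first vertex of this set. That happens for a fraction $1/|R|$ of the orders, and then the entropy is at most $\log|A|$. Averaging over $\prec$ and over the distribution of $Z$,
$$c(u \mid Z) \le \EE\left[\frac{1}{|\per_v(\ba)|}\right]\log|A|.$$
Substitute this in \eqref{eq:hint}, with $U$ the set of the $|T|$ distinct vertices $\xi_t(v)$, $t \in T$:
\begin{equation}\label{eq:window}
\frac{1}{|T|}\sum_{t \in T} c(\xi_t(v)) \le \frac{|F|}{|T|}\log 2 + \EE\left[\frac{1}{|\per_v(\ba)|}\right]\log|A|.
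\end{equation}

If $v$ is not $TF$-free, the left side of \eqref{eq:window} is still at most $\log|A|$. Since each $\xi_t$ is a permutation, the sum of the left side over all $v \in V$ is $\sum_u c(u)=\log|\Omega|$. Together with \eqref{eq:many_periods} this yields
\[
\log|\Omega| \le |V|\frac{|F|}{|T|}\log 2 + \alpha|V|\log|A| + \epsilon|V|\log|A|. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $X=\chi^G$ with $\chi=\{0,1\}^{\mathbb{N}}$. Assume that $\mu$-almost every point has infinite stabilizer; in particular $G$ is infinite. We show that $h_\Sigma(\mu) \le 0$ for every sofic approximation $\Sigma$.

Fix $\delta>0$, and choose a continuous map $\pi$ from $\chi$ to a finite set $A$ whose fibers have diameter less than $\delta$. Projection to sufficiently many coordinates will do. Next fix $\epsilon>0$. By dominated convergence there is $F \Subset G$, containing $1$, with
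\begin{equation}\label{eq:F}
\int \frac{d\mu(y)}{|\stab(y) \cap F|} < \epsilon.
\end{equation}
Take any $T \Subset G$ with $1 \in T$ and $|T| \ge |F|/\epsilon$.

For $y \in X$ put
$$\per(y) := \left\{ s \in F ~:~ \pi((tsy)_1)=\pi((ty)_1) \mbox{ for all } t \in T \right\}.$$
This set is a locally constant function of $y$, and it contains $\stab(y) \cap F$. Therefore
\begin{equation}\label{eq:O}
\OO := \left\{ \nu \in \Prob(X) ~:~ \int \frac{d\nu(y)}{|\per(y)|} < \epsilon \right\}
\end{equation}
is open, and it contains $\mu$ by \eqref{eq:F}.

Let $\xi:G \to S_V$ be a map for which all but at most $\epsilon|V|$ vertices are $TF$-free. By \eqref{eq:name} we have $\per(\Pi_v^\xi(x))=\per_v(\pi \circ x)$ for all $x \in \chi^V$ and $v \in V$. Hence the set
$$\Omega := \{\pi \circ x ~:~ x \in \Map(\OO,\xi)\} \subset A^V$$
satisfies \eqref{eq:many_periods} with $\alpha=\epsilon$. If $\pi \circ x=\pi \circ x'$ then $d^V(x,x')<\delta$, so $\sep_\delta(\Map(\OO,\xi)) \le |\Omega|$. By Lemma \ref{lem:count}, or trivially if $\Omega$ is empty,
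\begin{equation}\label{eq:final}
\frac{1}{|V|}\log \sep_\delta\big(\Map(\OO,\xi)\big) \le 2\epsilon\log|A| + \epsilon\log 2.
\end{equation}
By \eqref{eq:free}, this applies to $\xi=\xi_n$ for all large $n$. Since $\epsilon$ was arbitrary and $A$ depends only on $\delta$, the infimum over $\OO$ in \eqref{eq:entropy} is at most $0$ for each $\delta$. Thus $h_\Sigma(\mu) \le 0$, which proves the first assertion.

Finally, $\stab(gy)=g\,\stab(y)\,g^{-1}$, so the set of points with finite stabilizer is invariant. This gives the assertion about ergodic actions. \qed

\section{Finite stabilizers and random approximations}\label{sec:further}

We end with two consequences of the proof. The first is a quantitative bound, in which $1/\infty=0$. When all stabilizers have the same order, it is contained in the result of Alpeev and Seward quoted in the introduction.

\begin{cor}
Let $G$ be a countably infinite group with sofic approximation $\Sigma$, let $A$ be a finite set, and let $\mu \in \Prob(A^G)$ be invariant. Then
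$$h_\Sigma(\mu) \le \log|A| \cdot \int \frac{d\mu(y)}{|\stab(y)|}.$$
\end{cor}

\begin{proof}
Denote the integral by $I$. Repeat Section \ref{sec:proof} with $\chi=A$, with $\pi$ the identity for every $\delta$, and with $I+\epsilon$ in place of $\epsilon$ in \eqref{eq:F} and \eqref{eq:O}. Lemma \ref{lem:count} now applies with $\alpha=I+\epsilon$, so the right side of \eqref{eq:final} becomes $(I+2\epsilon)\log|A|+\epsilon\log 2$.
\end{proof}

Following \cite[Section 2.2]{Shriver}, a \textbf{random sofic approximation} is a sequence of random maps $\xi_n:G \to S_{V_n}$ with the following property: for all $E \Subset G$ and $\epsilon,K>0$, and all large $n$, the probability that $\xi_n$ is not an $(E,\epsilon)$-approximation is less than $e^{-K|V_n|}$. Entropy is then defined by replacing $\sep_\delta$ in \eqref{eq:entropy} with its expectation. Uniformly random homomorphisms from a finitely generated free group to $S_{\{1,\ldots,n\}}$ are an example, and for them the resulting entropy is the $f$-invariant \cite{BowenF,Shriver}.

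\begin{cor}
Theorem \ref{thm:main} holds for random sofic approximations.
\end{cor}

\begin{proof}
Keep the notation of Section \ref{sec:proof}. By \eqref{eq:free}, for large $n$ the estimate \eqref{eq:final} holds for $\xi_n$ outside an event of probability at most $|A|^{-|V_n|}$. Since $\sep_\delta(\chi^{V_n}) \le |A|^{|V_n|}$, this event contributes at most $1$ to the expectation. Because $G$ is infinite, \eqref{eq:free} also forces $|V_n| \to \infty$, so this contribution does not affect the bound on the growth rate.
\end{proof}

\begin{remark}
A remark in \cite{Meyerovitch} asks only that random maps be approximations on average. With the expectation inside the logarithm, this is too weak for the theorem. Take a sofic approximation of an infinite group, and replace $\xi_n$ by the trivial homomorphism with probability $1/|V_n|$. Let $\mu$ be uniform on the two fixed points of $\{0,1\}^G$. For any neighborhood $\OO$ of $\mu$ and large $n$, every $x \in \{0,1\}^{V_n}$ with $\lfloor |V_n|/2 \rfloor$ ones lies in $\Map(\OO,\xi_n)$ when $\xi_n$ is trivial. These $x$ contain an exponentially large $\frac14$-separated set, so the entropy is positive although almost every stabilizer is $G$.
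\end{remark}

\end{document}
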